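# A short proof of Chen's strong uniqueness theorem for the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** B.-L. Chen proved that a complete three-dimensional Ricci flow starting from a metric of bounded nonnegative sectional curvature is unique, with no curvature assumption on the flow. We give a short proof, on the same time interval. Its main step shows, by Stokes' theorem and the Riccati inequality, that small balls keep almost Euclidean volume for a definite time. The proof uses no ancient solutions, compactness theorem, Harnack inequality, entropy or reduced volume.

## 1. Introduction

A *complete Ricci flow* is a smooth solution of $\partial_t g=-2\operatorname{Ric}$ on $M\times[0,T]$ such that every $g(t)$ is complete. Its curvature may be unbounded. Manifolds are connected and have no boundary.

**Theorem 1 (Chen [7, Theorem 1.1]).** *Let $(M,g_0)$ be a complete noncompact three-manifold with $0\le\sec\le K_0$. Let $g_1(t)$ and $g_2(t)$, $t\in[0,T]$, be complete Ricci flows with initial metric $g_0$. Then $g_1(t)=g_2(t)$ for $0\le t<\min\{T,1/(4K_0)\}$.*

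Uniqueness among flows of bounded curvature was proved earlier by Chen and Zhu [9], and Kotschwar [15] later gave a shorter proof. The content of Theorem 1 is therefore that every complete flow from $g_0$ has bounded curvature.

### Previous work

Chen obtains the curvature bound in four steps.

1. An induction over infinitely many local pinching estimates shows that $\sec\ge0$ is preserved.
2. Shi's existence theorem, the strong maximum principle and classical estimates bound the injectivity radius of the universal cover.
3. A blow-up argument gives a local bound $|\mathrm{Rm}|\le C/t$. It uses Hamilton's compactness theorem and Perelman's theorem [17, §11.4] that nonflat ancient solutions with bounded nonnegative curvature operator have zero asymptotic volume ratio. The latter rests on Hamilton's Harnack inequality and dimension reduction.
4. A second point-selection argument improves $C/t$ to a constant.

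The theorem has since been extended. Chen, Xu and Zhang [8] treated three-manifolds with bounded nonnegative Ricci curvature and positive injectivity radius. Lee [16] proved uniqueness among flows with $|\mathrm{Rm}|\le C/t$, and deduced short-time strong uniqueness for uniformly noncollapsed three-manifolds with $\operatorname{Ric}\ge0$. Cheng and Zhang [10] treated $\mathcal L$-complete flows from $\mathbb R^n$.

Recently Huang and Peng [12, 13] proved pseudolocality for complete flows in all dimensions. They obtain short-time strong uniqueness whenever $g_0$ has Ricci curvature bounded below and positive injectivity radius. Their proof establishes entropy monotonicity without curvature bounds, and then uses Hamilton's compactness theorem, an entropy rigidity theorem and Lee's theorem.

### What is new

The contribution of this paper is the proof, and chiefly the proof of Proposition 6. That proposition says that along a complete flow with $\operatorname{Ric}\ge0$ and almost Euclidean initial geometry, small balls lose very little volume in a definite time. The argument needs no upper curvature bound at positive times. It combines three observations.

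- Distances shrink at a bounded rate *on average over pairs of points*.
- The volume near a point is bounded below by an integral of the Jacobian of three distance functions. By Stokes' theorem, the change of this integral is controlled by the average change of those functions.
- To choose the three base points well, one needs volume near each of them. The argument closes up on the eight vertices of a cube, because each vertex sees three others in orthogonal directions.

Once volumes are almost Euclidean, Bishop–Gromov comparison and Shi's derivative estimate bound the curvature directly, without taking a limit of flows. This replaces steps 3 and 4. Step 1 is replaced by two applications of a scalar maximum principle, and step 2 by a short argument involving no flow. No result of [7] or of its extensions is assumed.

## 2. Standard tools

Write $d_t$, $B_t$ and $V_t$ for the distance, balls and volume measure of $g(t)$. Put $\Box=\partial_t-\Delta$ and $\omega=4\pi/3$. The letter $C$ and the symbol $O(\cdot)$ involve only universal constants.

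Besides textbook Riemannian geometry, we use the following four results.

**(H) Evolution of curvature** (see [11]). In dimension three, let $\lambda\ge\mu\ge\nu$ be the eigenvalues of the curvature operator $\mathcal M$, normalized to be twice the principal sectional curvatures. Then $R=\lambda+\mu+\nu$ and $\Box R=2|\operatorname{Ric}|^2$. In Uhlenbeck's moving frame, and in an eigenbasis at a given point,
$$\Box\mathcal M=\operatorname{diag}(\lambda^2+\mu\nu,\ \mu^2+\lambda\nu,\ \nu^2+\lambda\mu).$$

**(S) Shi's local estimate** ([19], [11, §13]). If $B_0(y,\rho)$ has compact closure and a three-dimensional Ricci flow satisfies $|\mathrm{Rm}|\le A$ on $B_0(y,\rho)\times[0,\theta]$, then $|\nabla\mathrm{Rm}|(y,\theta)$ is bounded in terms of $A$, $\rho$ and $\theta>0$.

**(CG) Convex exhaustion** [6]. A complete noncompact manifold with $\sec\ge0$ carries a continuous convex function with compact sublevel sets.

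**(CZ) Uniqueness with bounded curvature** [9, 15]. Two complete Ricci flows with the same initial metric, both with curvature bounded on $M\times[0,T]$, coincide.

### Barriers

For a continuous function $u$ and $t>0$, we say that $\Box u\le h$ at $(x,t)$ if there is a smooth $\tilde u\le u$ near $(x,t)$, equal to $u$ at $(x,t)$, with $\Box\tilde u(x,t)\le h$. The inequality $\Box u\ge h$ means $\Box(-u)\le-h$. Such inequalities can be added, and $\Box u\le h<0$ is impossible at a local maximum with $t>0$.

Extending a unit eigenvector by radial parallel transport, constantly in time in the moving frame, gives
$$\Box\lambda\le\lambda^2+\mu\nu,\qquad \Box\nu\ge\nu^2+\lambda\mu. \tag{1}$$

### Distance

Consider a complete three-dimensional flow. On the compact set $\overline B_{t_0}(p,A+1)$, the metrics $g(t)$ and $g(t_0)$ agree up to a factor $1+O_{A,p,g}(|t-t_0|)$. So for $t$ near $t_0$, no path from $p$ of $g(t)$-length at most $A$ leaves this set. Consequently $d_t(p,y)$ is locally Lipschitz in $(p,y,t)$, and the sets $\{(y,t):d_t(p,y)\le A\}$ are compact.

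We recall Perelman's estimate [17, Lemma 8.3]. Let $d=d_t(p,\cdot)$ and $m=\min\{d,1\}$. If $\operatorname{Ric}\le\Lambda g$ on $B_t(p,1)$ at time $t$, with $\Lambda\ge0$, then away from $p$
$$\Box d\ge-\frac2m-\Lambda m. \tag{2}$$

To see this, let $\gamma$ be a unit-speed minimal geodesic from $p$ to $x$ at time $t$, and put $\phi(\sigma)=\min\{\sigma/m,1\}$. Join $p$ to $\exp_xw$ by the path $\sigma\mapsto\exp_{\gamma(\sigma)}(\phi(\sigma)w(\sigma))$, where $w(\sigma)$ is parallel. The length $L$ of this path in the evolving metric is a smooth upper barrier for $d$. At $(x,t)$, the variation formulas give $|\nabla L|=1$ and
$$\Box L=-\int_0^d\Big(2\phi'^2+(1-\phi^2)\operatorname{Ric}(\gamma',\gamma')\Big)\,d\sigma\ge-\frac2m-\Lambda m.$$

## 3. Nonnegative curvature is preserved

Chen [7] observed that a quadratic term of the right sign makes growth assumptions unnecessary in the maximum principle. We prove this with a barrier of Keller–Osserman type.

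**Lemma 2.** *On a complete three-dimensional Ricci flow, let $u$ be continuous with $u(\cdot,0)\le0$. Suppose that $\Box u\le-cu^2$ wherever $u>0$, for a constant $c>0$. Then $u\le0$.*

*Proof.* Fix $p$, and choose $\Lambda\ge0$ with $\operatorname{Ric}\le\Lambda g$ on the compact set $\{d\le1\}$. Put
$$\rho=\sqrt{1+d^2}+(3+\Lambda)t.$$
As a function of $d$, the square root has first derivative in $[0,m]$ and second derivative at most $1$. So (2) gives $\Box\rho\ge0$, with barriers whose gradient has norm at most $1$. At $p$ the function $\rho$ is smooth and the same inequalities hold.

Hence $v=6c^{-1}(A-\rho)^{-2}$ satisfies $\Box v\ge-cv^2$ on $\{\rho<A\}$. The set $\{\rho\le A\}$ is compact, and $v\to\infty$ as $\rho\to A$. If $u-v$ were positive somewhere, it would attain a positive maximum at a positive time. There $\Box(u-v)\le-c(u^2-v^2)<0$, which is impossible. So $u\le v$, and we let $A\to\infty$. ∎

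**Lemma 3.** *A complete three-dimensional Ricci flow with $\sec\ge0$ at time $0$ has $\sec\ge0$ at all times.*

*Proof.* Since $\Box(-R)\le-\frac23R^2$, Lemma 2 gives $R\ge0$. Put $N=-\nu$, and define
$$u=Ne^{-R/N}\ \text{ where }N>0,\qquad u=0\ \text{ elsewhere}.$$
This is an exponential form of the Hamilton–Ivey quantity [11, 14], which was localized in logarithmic form in [8]. The function $u$ is continuous because $0\le u\le\max\{N,0\}$, and it vanishes at time $0$.

The function $F(N,R)=Ne^{-R/N}$ is convex on $\{N>0\}$. Where $N>0$ we have $\lambda+\mu=R+N>0$, and
$$F_N=e^{-R/N}\,\frac{\lambda+\mu}{N}>0,\qquad F_R=-e^{-R/N}.$$
So a lower barrier for $N$ yields one for $u$, and convexity lets us discard the gradient terms. By (1) and (H),
$$
\begin{aligned}
e^{R/N}\,\Box u&\le-\frac{\lambda+\mu}{N}(N^2+\lambda\mu)-\big(\lambda^2+\mu^2+N^2+\lambda\mu-N(\lambda+\mu)\big)\\
&=-N^2-\mu^2-\frac{\lambda(\lambda+\mu)(\mu-\nu)}{N}\ \le\ -N^2.
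\end{aligned}
$$
Thus $\Box u\le-N^2e^{-R/N}\le-u^2$ wherever $u>0$. Lemma 2 gives $u=0$, that is, $\nu\ge0$. ∎

From now on all flows have $\operatorname{Ric}\ge0$, so $g(t)$ is nonincreasing. For $s\le t$ this gives
$$d_t\le d_s,\qquad B_s(x,r)\subset B_t(x,r),\qquad V_t\le V_s. \tag{3}$$

## 4. Volume persists

The first lemma is an integrated relative of (2) and of Bamler's two-point distance inequality [3]. We cut geodesics in half as in the segment inequality of Cheeger and Colding [5].

**Lemma 4.** *On a complete three-dimensional Ricci flow with $\operatorname{Ric}\ge0$, for every $x$ and almost every $s$,*
$$\int_{B_s(x,2)}\int_{B_s(x,2)}|\partial_sd_s(p,y)|\,dV_s(y)\,dV_s(p)\le C.$$

*Proof.* For almost every $s\in(0,T)$ and almost every pair $(p,y)$, the derivative exists and there is a unique minimal $g(s)$-geodesic $\gamma$ from $p$ to $y$. The evolving length of $\gamma$ touches the distance from above at time $s$. Hence
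$$|\partial_sd_s(p,y)|=\int_\gamma\operatorname{Ric}(\gamma',\gamma')=\kappa(p,y)+\kappa(y,p),$$
where $\kappa(p,y)\ge0$ is the integral over the half of $\gamma$ nearer to $y$.

Fix $p$ and a unit-speed geodesic $\gamma$ from $p$. Let $J(\sigma)$ be the volume density in polar coordinates along $\gamma$, and let $H=J'/J$. Before the cut point we have $J\le\sigma^2$, $H\le2/\sigma$ and $H'\le-\operatorname{Ric}(\gamma',\gamma')$. Therefore
$$\kappa(p,\gamma(\sigma))\le H(\sigma/2)-H(\sigma)\le\frac4\sigma-\frac{J'(\sigma)}{J(\sigma)}.$$
If $\ell$ is the smaller of $4$ and the distance to the cut point, then
$$\int_0^\ell\kappa(p,\gamma(\sigma))\,J(\sigma)\,d\sigma\le\int_0^\ell4\sigma\,d\sigma-J(\ell)\le32.$$
Integrating over directions gives $\int_{B_s(p,4)}\kappa(p,y)\,dV_s(y)\le128\pi$.

For $p\in B_s(x,2)$ we have $B_s(x,2)\subset B_s(p,4)$. Also $V_s(B_s(x,2))\le8\omega$. Integrate over $p$, and treat $\kappa(y,p)$ symmetrically. ∎

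The second lemma is the usual homotopy estimate for Jacobians; compare [1].

**Lemma 5.** *Let $M^3$ be oriented, and let $f_0,\dots,f_3$ be locally Lipschitz on $M\times[0,t]$. Suppose that each $f_i(\cdot,s)$ is $1$-Lipschitz for $g(s)$, and that $f_0$ has compact support $Z$. Put*
$$I(s)=\int_{M\times\{s\}}f_0\,df_1\wedge df_2\wedge df_3.$$
*Then*
$$|I(t)-I(0)|\le\sum_{i=0}^3\iint_Z|\partial_sf_i|\,dV_s\,ds.$$

*Proof.* Stokes' theorem gives
$$I(t)-I(0)=\pm\int_Zdf_0\wedge df_1\wedge df_2\wedge df_3.$$
To justify this for Lipschitz functions, extend them constantly in time beyond $[0,t]$, mollify, and apply Stokes' theorem on $M\times[-1,t+1]$. The derivatives converge almost everywhere and locally boundedly, both in the interior and on the two end slices.

The integrand is a $4\times4$ determinant with rows $(\partial_sf_i,\nabla f_i)$, times $ds\wedge dV_s$. Expand it along the first column. Each $3\times3$ minor has absolute value at most $1$, because $|\nabla f_i|\le1$. ∎

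We apply this to almost orthogonal distance functions, used as coordinates as in [4].

**Proposition 6.** *There are universal constants $r_0,C_0>0$ with the following property. Let $0<r\le r_0$, and let $g(t)$, $t\in[0,T]$, be a complete Ricci flow with $\operatorname{Ric}\ge0$ on an oriented three-manifold. Suppose that $g(0)$ has $|\sec|\le r$ and injectivity radius at least $10$. Then*
$$V_t(B_0(x,r))\ge(1-C_0r)\,\omega r^3\qquad\text{for all }x\in M,\quad 0\le t\le\min\{T,r^8\}.$$

*Proof.* Exponential maps in this proof are those of $g(0)$, and $r_0$ is small. By Rauch comparison, each $\exp_z$ changes lengths by a factor $1+O(r)$ on the ball of radius $5$. So it changes distances between points of the ball of radius $2$ by $O(r)$, and
$$V_0(B_0(z,r))=(1+O(r))\,\omega r^3. \tag{4}$$

Identify $T_xM$ isometrically with $\mathbb R^3$, and call the eight points of $\exp_x(\{0,1\}^3)$ *vertices*. One of them is $x$. For each vertex $v$ put $U_v=B_0(v,r)$.

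**Claim.** *Let $t\le\min\{T,r^8\}$. If $V_t(U_v)\ge r^3$ for all eight vertices, then $V_t(U_v)\ge(1-C_0r)\omega r^3$ for all eight vertices.*

The claim implies the proposition. Indeed, for small $r_0$ we have $(1-C_0r)\omega>2$. The continuous function $t\mapsto\min_vV_t(U_v)$ starts above $2r^3$ by (4), and by the claim it never equals $2r^3$. So the hypothesis of the claim holds throughout the time interval.

We prove the claim in four steps.

*Step 1: choice of base points.* Define
$$W(p)=\int_0^t\int_{B_s(x,2)}|\partial_sd_s(p,y)|\,dV_s(y)\,ds.$$
By (3), $U_v\subset B_s(x,2)$ and $V_t\le V_s$ for $s\le t$. So Lemma 4 gives $\int_{U_v}W\,dV_t\le Ct\le Cr^8$. Since $V_t(U_v)\ge r^3$, each $U_v$ contains a point $p_v$ with
$$W(p_v)\le Cr^5. \tag{5}$$

Fix a vertex $v$, and let $v_1,v_2,v_3$ be its neighbours in the cube. Set
$$f_0(y,s)=\max\{3r-d_s(p_v,y),\,0\},\qquad f_i(y,s)=d_s(p_{v_i},y)\quad(i=1,2,3),$$
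and write $\varphi=f_0(\cdot,0)$. On the support of $f_0$ we have $d_s(x,y)\le\sqrt3+4r<2$. Hence Lemma 5 and (5) give
$$|I(t)-I(0)|\le Cr^5. \tag{6}$$

*Step 2: the integral at time $0$.* Let $y\in B_0(p_v,3r)$. The points $p_{v_i}$ are at $g(0)$-distance $1+O(r)$ from $y$, and at distance $\sqrt2+O(r)$ from one another. So the vectors $w_i=\exp_y^{-1}(p_{v_i})$ satisfy
$$|w_i|=1+O(r),\qquad |w_i-w_j|=\sqrt2+O(r)\quad(i\ne j).$$
The functions $f_i(\cdot,0)$ are smooth near $y$, with gradients $-w_i/|w_i|$. These gradients have inner products $\delta_{ij}+O(r)$, so their determinant has absolute value at least $1-Cr$.

The sign of the determinant is constant on the connected set $B_0(p_v,3r)$. We order the neighbours so that it is positive. Since $\int\varphi\,dV_0\le Cr^4$,
$$I(0)\ge(1-Cr)\int\varphi\,dV_0\ge\int\varphi\,dV_0-Cr^5. \tag{7}$$

*Step 3: the integral at time $t$.* The determinant is at most $1$ almost everywhere. Using $V_t\le V_s$ again, we get
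$$
\begin{aligned}
I(t)\le\int f_0(\cdot,t)\,dV_t&\le\int\varphi\,dV_t+\int_0^t\!\!\int|\partial_sf_0|\,dV_s\,ds\\
&\le\int\varphi\,dV_t+W(p_v).
\end{aligned}\tag{8}
$$

*Step 4: conclusion.* The measure $V_0-V_t$ is nonnegative, and $\varphi\ge r$ on $U_v$. So (5)–(8) give
$$r\,\big(V_0(U_v)-V_t(U_v)\big)\le\int\varphi\,d(V_0-V_t)\le Cr^5.$$
Together with (4), this proves the claim. ∎

## 5. Almost Euclidean volume bounds the curvature

The next statement is an $\varepsilon$-regularity estimate in the spirit of Anderson [2], proved with Perelman's point selection [17]. Since $\sec\ge0$, large curvature causes an explicit loss of volume, and no limit is needed.

**Proposition 7.** *There is a universal $\varepsilon>0$ with the following property. Let $g(t)$, $t\in[0,T]$, be a complete three-dimensional Ricci flow with $\sec\ge0$. Suppose that, for some $r>0$,*
$$R(\cdot,0)\le r^{-2},\qquad V_t(B_t(x,r))\ge(1-\varepsilon)\,\omega r^3\quad\text{for all }(x,t).$$
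*Then $R\le2r^{-2}$ on $M\times[0,T]$.*

*Proof.* Suppose that $Q_1=R(x_1,t_1)>2r^{-2}$. Given $(x_k,t_k)$, choose if possible
$$(x_{k+1},t_{k+1})\in\overline B_{t_k}(x_k,Q_k^{-1/2})\times[0,t_k]\quad\text{with}\quad Q_{k+1}:=R(x_{k+1},t_{k+1})>4Q_k.$$
By (3), $d_T(x_k,x_{k+1})\le2^{1-k}Q_1^{-1/2}$. So the points stay in a compact subset of $M\times[0,T]$, where $R$ is bounded. The process therefore stops at some point $(x,t)$.

Rescale the flow parabolically, and $r$ with it, so that $R(x,t)=1$. Then
$$r>1,\qquad R(\cdot,0)\le\tfrac12,\qquad R\le4\ \text{ on }\ \overline B_t(x,1)\times[0,t].$$

*The time $t$ is not small.* Write $d=d_s(x,y)$ and consider the compact set $D=\{(y,s):s\le t,\ d\le1\}$. By (3), $R\le4$ on $D$. Nonnegative sectional curvature gives $0\le\operatorname{Ric}\le\frac R2g$. So on $D$ we have $\operatorname{Ric}\le2g$ and $\Box R\le R^2\le16$. By (2),
$$\Box d^2\ge2d\left(-\frac2d-2d\right)-2\ge-10.$$
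This bound also holds at $y=x$, where $\Box d^2=-6$.

Thus $w=R-4d^2-57s$ satisfies $\Box w\le-1$. Its maximum on $D$ is attained where $s=0$ or $d=1$, so $w\le\frac12$. Evaluating at $(x,t)$ gives $t\ge\theta:=1/114$.

*There is a volume deficit at $(x,t)$.* For $y\in B_t(x,\frac12)$, (3) gives $B_{t-\theta}(y,\frac12)\subset B_t(x,1)$. Since $|\mathrm{Rm}|\le CR$, we may apply (S) on $[t-\theta,t]$. It gives $|\nabla\operatorname{Ric}|\le C$ on $B_t(x,\frac12)$ at time $t$.

At $(x,t)$ the Ricci tensor has a unit eigenvector $e$ with eigenvalue at least $\frac13$. Every unit vector $\xi$ within angle $\pi/4$ of $e$ has $\operatorname{Ric}(\xi,\xi)\ge\frac16$. Along the geodesic $\gamma$ in such a direction, $\operatorname{Ric}(\gamma',\gamma')\ge\frac18$ up to a universal distance $\sigma_0\le\frac12$.

Apply Bishop's comparison along each geodesic from $x$, up to distance $\sigma_0$ or the cut point. In the directions just described it gives $J(\sigma)\le16\sin^2(\sigma/4)<\sigma^2$. In all other directions it gives $J(\sigma)\le\sigma^2$. Hence
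$$V_t(B_t(x,\sigma_0))\le(1-2\varepsilon)\,\omega\sigma_0^3$$
for a universal $\varepsilon>0$, which we take as the constant in the statement. Since $\sigma_0<r$, Bishop–Gromov comparison gives $V_t(B_t(x,r))\le(1-2\varepsilon)\omega r^3$. This contradicts the hypothesis. ∎

## 6. Proof of the theorem

The injectivity radius bound needed in Proposition 6 is a classical theorem of Sharafutdinov [18]. We include a short proof, based on Klingenberg's loop argument.

**Lemma 8.** *A complete noncompact manifold with $0\le\sec\le1$ has $\inf_M\operatorname{inj}>0$.*

*Proof.* Let $b$ be the convex function from (CG), normalized by $\min b=0$. The function $i=\min\{\operatorname{inj},1\}$ is continuous and positive. Let $i_0>0$ be its minimum on the compact set $\{b=0\}$.

For $\delta>0$, let $x$ minimize $i+\delta b$ on $M$. It suffices to show that $i(x)\ge i_0$. For then $i+\delta b\ge i_0$ everywhere, and we can let $\delta\to0$.

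Suppose that $i(x)<i_0$. By Klingenberg's lemma there is a unit-speed geodesic loop $\gamma$ at $x$ of length $\ell=2i(x)<\pi$. It has no conjugate points. So the implicit function theorem extends it to a smooth family of geodesic loops based at the points $y$ near $x$. Their lengths $L(y)$ satisfy
$$L(y)\ge2i(y),\qquad L(x)=2i(x),\qquad\nabla L(x)=\gamma'(\ell)-\gamma'(0).$$
In particular, $L+2\delta b$ has a local minimum at $x$.

By convexity, $b\le b(x)$ along $\gamma$. Moving from $x$ along $\gamma$, we conclude that $\langle\gamma'(\ell)-\gamma'(0),\gamma'(0)\rangle\ge0$. For unit vectors this forces $\gamma'(\ell)=\gamma'(0)$, so $\nabla L(x)=0$.

It follows that all one-sided directional derivatives of $b$ at $x$ are nonnegative. By convexity $b(x)=0$, which contradicts $i(x)<i_0$. ∎

**Proof of Theorem 1.** Let $g(t)$ be either of the two flows, and put $T'=\min\{T,1/(4K_0)\}$. By (CZ), it suffices to prove that
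$$0\le\sec_{g(t)}\le\frac{K_0}{1-4K_0t}\qquad\text{for }0\le t<T'. \tag{9}$$
For this we may pass to a double cover and assume that $M$ is oriented. The lower bound is Lemma 3. The upper bound follows from two observations.

*(a) If $t_0<T$ and $g(t_0)$ has bounded curvature, then the curvature is bounded on $M\times[t_0,t_0+\tau]$ for some $\tau>0$.*

Fix $r=\min\{r_0,\varepsilon/C_0,\frac12\}$. By Lemma 8, after translating time and rescaling we may assume that $t_0=0$, and that $g(0)$ has $0\le\sec\le r$ and injectivity radius at least $10$. Then $R(\cdot,0)\le6r\le r^{-2}$. Proposition 6 and (3) give
$$V_t(B_t(x,r))\ge V_t(B_0(x,r))\ge(1-\varepsilon)\,\omega r^3$$
for all $x$ and all $t\le\min\{T,r^8\}$. Proposition 7 bounds $R$, and hence the full curvature, on this time interval.

*(b) If $t_1<T'$ and the curvature is bounded on $M\times[0,t_1]$, then (9) holds on $[0,t_1]$.*

The function $\bar\lambda(t)=2K_0/(1-4K_0t)$ solves $\bar\lambda'=2\bar\lambda^2$, while $\Box\lambda\le2\lambda^2$ by (1). Let $a>0$ be an upper bound for $\lambda+\bar\lambda$ on $M\times[0,t_1]$, and put $u=e^{-3at}(\lambda-\bar\lambda)$. Then $u(\cdot,0)\le0$, and $\Box u\le-au\le-u^2$ wherever $u>0$. Lemma 2 gives $\lambda\le\bar\lambda$, which is (9).

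Finally, let $t^*$ be the supremum of those $t_1\in[0,T')$ for which the curvature is bounded on $M\times[0,t_1]$. Suppose that $t^*<T'$. By (b) and continuity at each point of $M$, the bound (9) holds on $[0,t^*]$. Then (a) extends the interval of bounded curvature beyond $t^*$, a contradiction. So $t^*=T'$, and (b) proves (9). ∎

## References

1. L. Ambrosio and B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000), 1–80.
2. M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990), 429–445.
3. R. H. Bamler, *Entropy and heat kernel bounds on a Ricci flow background*, arXiv:2008.07093.
4. Yu. Burago, M. Gromov and G. Perelman, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47 (1992), no. 2, 1–58.
5. J. Cheeger and T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996), 189–237.
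6. J. Cheeger and D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972), 413–443.
7. B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009), 363–382; arXiv:0706.3081.
8. B.-L. Chen, G. Xu and Z. Zhang, *Local pinching estimates in 3-dim Ricci flow*, arXiv:1206.1814.
9. B.-L. Chen and X.-P. Zhu, *Uniqueness of the Ricci flow on complete noncompact manifolds*, J. Differential Geom. 74 (2006), 119–154.
10. L. Cheng and Y. Zhang, *Pseudolocality and uniqueness of Ricci flow on almost Euclidean noncompact manifolds*, arXiv:2112.07818.
11. R. S. Hamilton, *The formation of singularities in the Ricci flow*, Surveys in Differential Geometry II, International Press, 1995, 7–136.
12. S. Huang and Z. Peng, *Pseudolocality and strong uniqueness for complete Ricci flows*, arXiv:2610.18364.
13. S. Huang and Z. Peng, *Local entropy and pseudolocality for complete Ricci flows*, arXiv:2612.05623.
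14. T. Ivey, *Ricci solitons on compact three-manifolds*, Differential Geom. Appl. 3 (1993), 301–307.
15. B. Kotschwar, *An energy approach to the problem of uniqueness for the Ricci flow*, Comm. Anal. Geom. 22 (2014), 149–176.
16. M.-C. Lee, *Uniqueness of Ricci flow with scaling invariant estimates*, arXiv:2503.20292.
17. G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.
18. V. A. Sharafutdinov, *The radius of injectivity of a complete open manifold of nonnegative curvature*, Dokl. Akad. Nauk SSSR 231 (1976), 46–48.
19. W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989), 223–301.
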